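\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Oz}{Oz}
\newcommand{\kk}{\Bbbk}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The ozone groups of locally finite graded PI domains are finite abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu--Wu--Zhu that a noetherian PI Artin--Schelter regular algebra has a finite abelian ozone group. Both assertions are read off from one determinant identity, so finiteness, which was an input of the earlier proof, becomes a consequence. The argument applies to every locally finite graded PI domain.
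\end{abstract}

\maketitle

\section{Introduction}

The ozone group $\Oz(A)$ of a ring $A$ consists of the automorphisms that fix every central element. Chan, Gaddis, Won and Zhang introduced it in \cite{CGWZ24, CGWZ25} as a tool for comparing a PI algebra with its center. They asked whether it is abelian for all noetherian PI Artin--Schelter regular algebras \cite[Question 0.3]{CGWZ25}. Over an algebraically closed field $\kk$ of characteristic zero, Liu, Wu and Zhu gave the following answer.

\begin{thm}\cite[Theorem 1.2]{LWZ25}\label{thm-LWZ}
Every noetherian PI Artin--Schelter regular $\kk$-algebra has a finite abelian ozone group.
\end{thm}

The known proof has two stages. The first is finiteness. Zhu bounds the exponent by a computation with Jordan blocks and minimal polynomials, and then applies Burnside's theorem on linear groups \cite[proof of Theorem 2.5]{Zhu23}. A proof involving skew group algebras and invariant rings is given in \cite[Theorem E]{CGWZ25}.

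The second stage uses finiteness to make a power of a commutator central, and then takes norms \cite[Lemma 3.3]{LWZ25}. This stage has close precedents for division algebras. In \cite[Lemma 2.3]{CE17} and \cite[Lemma 4.2]{SV21} the groups are finite by hypothesis. In the appendix of \cite{RV06}, algebraic groups acting by inner automorphisms are treated by reduction to finite groups. The last two papers also show that the exponent divides the degree of the division algebra.

This note removes the first stage. Let $A$ have PI degree $m$. An element of $\Oz(A)$ is the conjugation $\eta_u$ by some element $u$ of the quotient division ring. Taking determinants in the relation $ux=\eta_u(x)u$ gives
\[
\Nrd(u)=\lambda u^m \quad\text{for some } \lambda\in\kk^\times,
\]
with no assumption on the order of $\eta_u$. The reduced norm $\Nrd$ takes central values, so $\eta_u^m=\id$. It is multiplicative, so commutators are scalars. Hence $\Oz(A)$ can be diagonalized with $m$-th roots of unity as entries, and it is finite. This proves the following statement, which contains Theorem \ref{thm-LWZ}.

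\begin{thm}(See Theorem \ref{thm-main})
For a locally finite $\mathbb{N}$-graded PI domain over $\kk$, the ozone group is finite and abelian, and its exponent divides the PI degree.
\end{thm}

The appeal to the Skolem--Noether theorem and the use of a commutator having norm one come from the works above. The contribution here is to obtain the displayed identity directly from the grading, and to let it do the work of both stages. No earlier result on ozone groups is used. The separate theorem of \cite{LWZ25} on homological determinants is not considered.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic zero. An $\mathbb{N}$-graded $\kk$-algebra $A$ is \textbf{locally finite} if every $A_i$ is finite-dimensional, and \textbf{connected} if $A_0=\kk$. A noetherian connected graded algebra is locally finite, because $A_i\cong A_{\geq i}/A_{\geq i+1}$ is a finitely generated module over $A/A_{\geq 1}=\kk$.

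By definition, Artin--Schelter regular (AS regular) algebras are connected graded and have finite global dimension. Regularity enters the proof only through the next theorem, which is also the starting point of \cite{LWZ25}.

\begin{thm}\cite[Corollary 1.2]{SZ94}\label{thm-domain}
A noetherian connected graded PI algebra of finite global dimension is a domain.
\end{thm}

The other facts we need are classical.

\begin{prop}\label{prop-classical}
Let $A$ be a PI domain, $Z$ its center, $K$ the field of fractions of $Z$, and $D=A\otimes_ZK$.
\begin{enumerate}
\item (Posner, \cite[Theorem 13.6.5]{MR01}) $D$ is a division ring with center $K$, of finite dimension $m^2$ over $K$. The integer $m$ is the \textbf{PI degree} of $A$.
\item (Skolem--Noether, \cite[\S 7]{Rei03}) Every $K$-algebra automorphism of $D$ has the form $\eta_u\colon x\mapsto uxu^{-1}$ with $u\in D^\times$.
\item \cite[\S\S 7 and 9]{Rei03} The \textbf{reduced norm} is a group homomorphism $\Nrd\colon D^\times\to K^\times$. If $F$ is any maximal subfield of $D$, then $D$ is an $m$-dimensional right $F$-vector space, and $\Nrd(u)$ is the determinant of the $F$-linear map $x\mapsto ux$.
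\end{enumerate}
\end{prop}

Part (3) is the usual definition of the reduced norm, applied to the splitting $D\otimes_KF\cong\End_F(D)$ given by left multiplication.

\section{Ozone groups of graded PI domains}

Let $A$ be a locally finite $\mathbb{N}$-graded PI domain over $\kk$, with $Z$, $K$, $D$ and $m$ as in Proposition \ref{prop-classical}. Put
\[
\Gamma=\{u\in D^\times\mid uAu^{-1}=A\}.
\]
Each element of $\Oz(A)$ extends uniquely to a $K$-algebra automorphism of $D$, and we identify it with this extension. By Skolem--Noether, $\Oz(A)=\{\eta_u\mid u\in\Gamma\}$.

\begin{lem}\label{lem-det}
For every $u\in\Gamma$ there is $\lambda\in\kk^\times$ such that $\Nrd(u)=\lambda u^m$.
\end{lem}

\begin{proof}
Write $u=az^{-1}$ with $a\in A$ and $z\in Z$. Comparing top degrees in $ax=\eta_u(x)a$, for $x$ in the domain $A$, shows that $\eta_u$ preserves $V=A_0\oplus\dots\oplus A_i$ for every $i$. Take $i$ so large that $V$ spans $D$ over $K$, and let $f\in\kk[t]$ be the characteristic polynomial of $\eta_u|_V$. Since $\eta_u$ is $K$-linear, $f(\eta_u)=0$ on all of $D$.

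Choose a maximal subfield $F$ of $D$ containing $u$, and view $D$ as a right $F$-vector space. As $u$ commutes with $F$, the map $\eta_u$ is $F$-linear. Its eigenvalues are roots of $f$, so $\lambda:=\det_F(\eta_u)$ lies in $\kk^\times$. The relation
\[
ux=\eta_u(x)\,u \qquad (x\in D)
\]
says that left multiplication by $u$ is $\eta_u$ times the scalar $u\in F$. Taking determinants over $F$ gives $\Nrd(u)=\lambda u^m$.
\end{proof}

\begin{thm}\label{thm-main}
The group $\Oz(A)$ is finite and abelian, and its exponent divides $m$. In particular, this holds for every noetherian PI AS regular algebra.
\end{thm}

\begin{proof}
Let $u,v\in\Gamma$. By Lemma \ref{lem-det}, $u^m\in K$, so $\eta_u^m=\id$.

The commutator $c=uvu^{-1}v^{-1}\in\Gamma$ has reduced norm $1$, so the same lemma gives $c^m\in\kk$. Thus $c$ is algebraic over the algebraically closed field $\kk$. Since $D$ is a division ring, $c\in\kk$, and hence $\eta_u\eta_v=\eta_v\eta_u$.

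The elements of $\Oz(A)$ are therefore commuting $K$-linear operators on $D$ annihilated by $t^m-1$, which has $m$ distinct roots in $\kk\subseteq K$. In a suitable $K$-basis they are all diagonal, with $m$-th roots of unity as entries. There are only finitely many such matrices.

The last assertion follows because a noetherian PI AS regular algebra is locally finite and, by Theorem \ref{thm-domain}, a domain.
\end{proof}

The characteristic was used only in the diagonalization. Over an algebraically closed field of characteristic $p$, the same proof shows that $\Oz(A)$ is abelian of exponent dividing $m$, and that it is finite if $p\nmid m$.

Two further results follow quickly. In the AS regular case, (1) is \cite[Corollary 3.6]{LWZ25} with a bound on the order of $\zeta$, and (2) is \cite[Theorem E]{CGWZ25}. The eigenspace count in (2) is standard; compare the proof of \cite[Theorem 3.1]{CE17}.

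\begin{cor}\label{cor-consequences}
Let $G=\Oz(A)$.
\begin{enumerate}
\item If $a\in A$ is normal, that is, $aA=Aa$, and $\tau\in G$, then $\tau(a)=\zeta a$ for some $\zeta\in\kk$ with $\zeta^m=1$.
\item The order of $G$ divides $m^2$, the rank of $A$ over $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $a\neq0$, then $a\in\Gamma$. Write $\tau=\eta_u$ with $u\in\Gamma$. The proof of Theorem \ref{thm-main} shows that $\zeta=uau^{-1}a^{-1}$ lies in $\kk$. Then $\tau(a)=\zeta a$ and $\zeta^m=\Nrd(\zeta)=1$.

(2) Decompose $D=\bigoplus_\chi D_\chi$ into eigenspaces for the characters $\chi$ of $G$. If $0\neq x\in D_\chi$, then $xD_\psi=D_{\chi\psi}$ for every $\psi$. So the characters that occur form a group, and their eigenspaces have equal dimension. Since $G$ acts faithfully, this group is the whole character group. Hence $m^2=|G|\dim_KD^G$.
\end{proof}

We close with an example showing that local finiteness cannot be dropped from Theorem \ref{thm-main}, even for connected graded algebras.

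\begin{ex}
Let $E$ be the quotient division ring of $\kk\langle x,y\rangle/(xy+yx)$, with center $L$, and let $t$ be a central variable. The algebra $B=\kk+tE[t]$, graded by powers of $t$, is a connected graded PI domain with center $\kk+tL[t]$. Conjugation embeds $E^\times/L^\times$ in $\Oz(B)$. Put $w=(1-x)(1+x)^{-1}$. Then $\eta_{1+x}^n(y)=yw^n$ for all $n$, so $\Oz(B)$ is infinite. The commutator of $y$ and $1+x$ is $w$, and $ywy^{-1}=w^{-1}\neq w$, so $\Oz(B)$ is not abelian.
\end{ex}

\end{document}
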